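# On the Green function for a cone threaded by flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Appell function form of the free scalar correlator around an Aharonov–Bohm flux tube is extended, in every dimension, to all cones whose angle is a rational multiple of $2\pi$. The extension cannot be taken further. At an irrational angle the Green function satisfies no algebraic differential equation in the polar angle, unless the field is massless and the dimension even. For massless fields, all the angles, fluxes and scaling dimensions at which it is algebraic, elementary, Liouvillian or holonomic are determined. In particular, the electrostatic Green function of a wedge is elementary only when the opening is $2\pi/n$.

## 1. Introduction and survey

A flat codimension two defect for a free complex scalar carries two parameters, the cone angle $\beta$ and the phase $e^{2\pi i\delta}$ acquired on going round it. A contour integral for the Green function, valid for all $\beta$ and $\delta$, is given in [1]. Dowker [2] evaluated it at $\beta=2\pi$ as a sum of two Appell $F_1$ functions. This form was also found by Linke (see [3]) and, for generalised free fields, by Barrat, Gimenez-Grau and Liendo [4]. The sequels [5] add the subtracted function and its bulk expansion, still at $\beta=2\pi$.

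The conical case is left undeveloped in [2], where closed forms are expected only for even dimension $d$ or for $\beta=2\pi/n$. The other results known to me are integral representations, such as those of Macdonald [6], of Rawlins [7] for rational wedges and of Guimarães and Linet [8], together with Sommerfeld's elementary potential on the two-sheeted space [9]. I have found no proof, for any angle, that a closed form is impossible. The purpose here is to decide the matter for all angles.

Put
$$\nu=2\pi/\beta,\qquad S=\nu(\delta+\mathbb Z),\qquad 0\le\delta<1,\qquad \Delta=d/2-1 .$$
$S$ is the set of angular momenta. Thus $S\subset\mathbb Z$ means that $\nu$ and $\nu\delta$ are integers, and $2S\subset\mathbb Z$ that $2\nu$ and $2\nu\delta$ are. Any real $\Delta>0$ is allowed, so generalised free fields are included.

Up to a trivial factor, the massless Green function $G$ depends on a radial invariant $X$ and on $u=e^{i\theta}$. The terms *algebraic* and *holonomic* refer to the field $\mathbb C(X,u)$. A function is *elementary* if it is reached from this field by finitely many algebraic operations, exponentials and logarithms. It is *Liouvillian* if primitives of closed one-forms are allowed as well. It is *differentially algebraic* if, at fixed $X$, it obeys a nontrivial polynomial differential equation in $\theta$.

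The first four properties imply the last. They survive differentiation, analytic continuation, and fixing one variable outside a countable set of values (see [10]). The results are as follows.

**(A)** If $\nu=p/q$ in lowest terms, $G$ is a sum of at most $2pq$ Appell functions. For $\Delta\notin\mathbb Z$ the least order of a homogeneous linear equation for $G$ in $\theta$, with coefficients rational in $u$, is $p+q-1$ if $p\delta\in\mathbb Z$ and $p+q$ otherwise.

**(B)** If $\nu$ is irrational and $\Delta\notin\mathbb Z$, then $G$ satisfies no algebraic differential equation in $\theta$, even with arbitrary meromorphic coefficients. The massive and Helmholtz Green functions, for every $d\ge2$, are differentially algebraic if and only if $\nu$ is rational.

**(C)** For the massless function the following conditions are necessary and sufficient.

| | $\Delta\in\mathbb Z$ ($d$ even) | $\Delta\in\frac12+\mathbb Z$ ($d$ odd) | $2\Delta\notin\mathbb Z$ |
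|---|---|---|---|
| algebraic | $\nu,\delta\in\mathbb Q$ | $S\subset\mathbb Z$ | $S\subset\mathbb Z$ and $\Delta\in\mathbb Q$ |
| elementary | always | $2S\subset\mathbb Z$ | $S\subset\mathbb Z$ |
| Liouvillian | always | $2S\subset\mathbb Z$ | $\nu\in\mathbb Q$ and (19) |
| holonomic | $\nu\in\mathbb Q$ | $\nu\in\mathbb Q$ | $\nu\in\mathbb Q$ |
| differentially algebraic | always | $\nu\in\mathbb Q$ | $\nu\in\mathbb Q$ |

The Appell sum in (A) combines [2] with the usual image and replica decompositions [11]. The exact order, (B), and the necessity statements in (C) are the main new content. Using monodromy to obstruct closed forms is a classical idea [10]. A classification of the same type was obtained, by difference Galois theory, for a different object, the Laplace transform of the stationary law of reflected Brownian motion in a wedge [12].

## 2. The contour integral at complex angle

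Let $r_1,r_2$ be the distances of the two points from the defect, $\mathbf y_1,\mathbf y_2$ their positions along it, and $\theta$ the difference of their polar angles. Define
$$X=\cosh a=\frac{r_1^2+r_2^2+(\mathbf y_1-\mathbf y_2)^2}{2r_1r_2},\qquad \Lambda=X-\cos\theta,\qquad \sigma^2=2r_1r_2\Lambda ,$$
with $a>0$ throughout. Dropping factors independent of $\theta$, the Green function without a defect is $G_0(\theta)=g(\Lambda)$, where
$$g=\Lambda^{-\Delta}\quad(m=0,\ \Delta>0),\qquad g=\sigma^{-\Delta}K_\Delta(m\sigma)\quad(m\ne0,\ \operatorname{Re}m\ge0,\ \Delta\ge0).\tag{1}$$
The choice $m=-ik$ gives outgoing Helmholtz waves. In all cases $g$ is holomorphic off $(-\infty,0]$.

I use the regular (Friedrichs) modes, for which the heat kernel is a sum over $S$ of terms $I_{|s|}e^{is\theta}$. Schläfli's integral for $I_s$, followed by the proper time integral, gives
$$G(\theta)=\nu\sum_{s\in S}c(|s|)\,e^{is\theta},\qquad c(s)=\frac1{2\pi i}\int_C g(X-\cosh w)\,e^{-sw}\,dw .\tag{2}$$
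The contour $C$ runs along straight lines through $\infty-i\pi$, $w_0-i\pi$, $w_0+i\pi$, $\infty+i\pi$, with $0<w_0<a$. Equation (2) is the integral of [1] with its periodising factor expanded, and it also defines $G$ for complex $m$.

Write $G=G_++G_-$, where $G_+$ contains the terms with $s\ge0$. Since $c(s)=O(e^{-sw_0})$ for each $w_0<a$, $G_+$ is holomorphic for $\operatorname{Im}\theta>-a$ and $G_-$ for $\operatorname{Im}\theta<a$. For $\operatorname{Im}\theta>-w_0$, summation gives
$$G_+(\theta)=\frac1{2\pi i}\int_C g(X-\cosh w)\,\frac{\nu\, e^{-\nu\delta(w-i\theta)}}{1-e^{-\nu(w-i\theta)}}\,dw .\tag{3}$$
The fraction has poles at $w=i(\theta-k\beta)$, with residues $e^{2\pi ik\delta}$. In the half-strip $\operatorname{Re}w>0$, $|\operatorname{Im}w|\le\pi$, the first factor is holomorphic off the ray $[a,\infty)$.

Fix a real $t$. Put $\epsilon(t)=e^{2\pi ik\delta}$ if $t=k\beta$, and $\epsilon(t)=0$ if $t\notin\beta\mathbb Z$. Choose $b\in(0,\pi)$ smaller than the distance from $t$ to any point of $\beta\mathbb Z$ other than $t$ itself. Narrow $C$ so that, in the region $\operatorname{Re}w<a+1$, its arms lie on $\operatorname{Im}w=\pm b$.

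Now let $\theta$ descend, with $\operatorname{Re}\theta$ close to $t$ and $\operatorname{Im}\theta>-a-1$. The poles move horizontally to the right, and those with $k\beta\neq t$ miss the contour. If $t=k\beta$, one pole crosses the vertical segment and stays between the arms. It contributes $e^{2\pi ik\delta}G_0(\theta-k\beta)$, and the remaining integral is holomorphic. Hence
$$G(\theta)-\epsilon(t)\,G_0(\theta-t)\quad\text{is holomorphic near the segment }[t,\,t-ia].\tag{4}$$

Let $\ell_t$ be the loop which descends from the real axis along this segment, circles $t-ia$ once positively on a small circle, and returns. Let $g^+$ be the continuation of $g$ once round $\Lambda=0$, and set $f(\theta)=(g^+-g)(\Lambda)$. As $\Lambda$ has a simple zero at $\theta=-ia$, (4) shows that
$$\ell_t:\quad G\ \longmapsto\ G+\epsilon(t)\,f(\theta-t).\tag{5}$$
The function $f$ is $2\pi$-periodic, and holomorphic in the plane cut along $2\pi\mathbb Z\pm i[a,\infty)$. So $\ell_t$ leaves $f(\theta-t')$ unchanged when $t-t'\notin2\pi\mathbb Z$. Explicitly, with $\lambda=e^{-2\pi i\Delta}$,
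$$f=(\lambda-1)\Lambda^{-\Delta}\quad(m=0),\qquad f=(\lambda-1)g-i\pi e^{-i\pi\Delta}\sigma^{-\Delta}I_\Delta(m\sigma)\quad(m\ne0).\tag{6}$$

## 3. Rational angles

Denote by $T(\theta;\delta)$ the flux tube function, that is, (2) at $\nu=1$. In particular $T(\theta;0)=G_0$.

For $\nu=p/q$, the set $S$ is the disjoint union of the progressions $s_j+p\mathbb Z$, where $s_j=\nu(j+\delta)$ and $0\le j<q$. The fractional parts $\delta_j$ of the $s_j$ are distinct, and one of them vanishes exactly when $p\delta\in\mathbb Z$. Projecting onto each progression with $p$-th roots of unity gives, for any mass,
$$G=\sum_{j=0}^{q-1}G_j,\qquad G_j=\frac1q\sum_{k=0}^{p-1}e^{2\pi iks_j/p}\;T\Big(\theta-\frac{2\pi k}p;\delta_j\Big).\tag{7}$$
Since $G_j(\theta+2\pi)=e^{2\pi i\delta_j}G_j(\theta)$, each $G_j$ is a linear combination of the translates $G(\theta+2\pi l)$.

For $m=0$, put $\rho=e^{-a}$, $x=\rho e^{i\theta}$ and $\bar x=\rho e^{-i\theta}$. The coefficients are the usual defect blocks,
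$$c(s)=\frac1{\Gamma(\Delta)}\int_0^\infty z^{\Delta-1}e^{-Xz}I_s(z)\,dz=\frac{2^\Delta\rho^{\Delta+s}\,\Gamma(\Delta+s)}{\Gamma(\Delta)\Gamma(1+s)}\;{}_2F_1(\Delta+s,\Delta;1+s;\rho^2).\tag{8}$$
Summing them gives the formula of [2],
$$T(\theta;\delta)=\frac{(2\rho)^\Delta x^\delta\,\Gamma(\Delta+\delta)}{\Gamma(\Delta)\Gamma(1+\delta)}\,F_1(\Delta+\delta;1,\Delta;1+\delta;x,\rho^2)+(x\to\bar x,\ \delta\to1-\delta).\tag{9}$$
Equations (7) and (9) are the closed form stated in (A). They also show that $G$ is holonomic.

With a mass there is still a linear equation in $\theta$. Bessel's equation provides a nonzero operator $L=\sum_ne^{in\theta}L_n(-i\partial_\theta)$, a finite sum with polynomial $L_n$, such that $LG_0=0$. For large positive $t$, the coefficient of $e^{it\theta}$ in $LT$ is $\sum_nL_n(t-n)c(t-n)$. Integration by parts in (2) turns this into
$$\frac1{2\pi i}\int_C (LG_0)(-iw)\,e^{-tw}\,dw=0 .$$
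Large negative $t$ is treated in the same way after $\theta\to-\theta$. So $LT$ is a finite sum of exponentials. It follows from (7) that $G$ is differentially algebraic for every rational $\nu$ and every mass.

## 4. A separated form and the order of the equation

In this section $m=0$. Integration by parts in (2), and differentiation with respect to $X$ (denoted by a prime), give
$$\begin{aligned}2sX\,c(s)&=(s-1+\Delta)\,c(s-1)+(s+1-\Delta)\,c(s+1),\\ 2X\,c'(s)+2\Delta\, c(s)&=c'(s-1)+c'(s+1).\end{aligned}\tag{10}$$
These hold for large $s$, and so for the meromorphic continuation (8). The function $c(-s)$ obeys the same two relations.

Let $0<\delta<1$, and apply $\Lambda\partial_\theta+\Delta\sin\theta$ or $\Lambda\partial_X+\Delta$ to the Fourier series of $T$. By (10), all modes cancel except the two next to the kink of $|s|$, namely $s=\delta$ and $s=\delta-1$. Their coefficients involve only $B_\Delta(s)=c(-s)-c(s)$.

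From $I_{-s}-I_s=(2/\pi)\sin\pi s\,K_s$ and the Laplace transform of $K_s$ ([13], 6.621.3),
$$B_\Delta(s)=\frac{2^\Delta\sin\pi s}{\pi}\,\frac{\Gamma(\Delta+s)\Gamma(\Delta-s)}{\Gamma(2\Delta)}\,\varphi_s,\qquad \varphi_s={}_2F_1\Big(\Delta+s,\Delta-s;\Delta+\tfrac12;\frac{1-X}2\Big).$$
This holds first for $|s|<\Delta$ and then by continuation. Also $B_\Delta'=-\Delta B_{\Delta+1}$.

For the first operator, the two surviving coefficients are $\frac i2(\Delta+\delta-1)B_\Delta(1-\delta)$ and $\frac i2(\delta-\Delta)B_\Delta(\delta)$. For the second they are $\frac12B'_\Delta(1-\delta)$ and $\frac12B_\Delta'(\delta)$. Hence $U(\theta;\delta)=\Lambda^\Delta\, T(\theta;\delta)$ satisfies
$$\partial_\theta U=\frac{i\kappa}2\,\Lambda^{\Delta-1}\Big[\varphi_{1-\delta}\,e^{i\delta\theta}-\varphi_\delta\, e^{i(\delta-1)\theta}\Big],\qquad \kappa=\frac{2^\Delta\sin\pi\delta\;\Gamma(\Delta+\delta)\Gamma(\Delta+1-\delta)}{\pi\,\Gamma(2\Delta)},\tag{11}$$
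$$\partial_XU=-\frac\Delta2\,\Lambda^{\Delta-1}\Big[B_{\Delta+1}(1-\delta)\,e^{i\delta\theta}+B_{\Delta+1}(\delta)\,e^{i(\delta-1)\theta}\Big].\tag{12}$$
The values $\Delta=\delta$ and $\Delta=1-\delta$ are covered by continuity. The constant of integration is fixed by (4), which says that
$$U=e^{2\pi ik\delta}+\Lambda^\Delta\times(\text{holomorphic})\qquad\text{near }\theta=2\pi k-ia .\tag{13}$$

There are two checks. At coincidence, (11) and (13) give $T-G_0\to-\kappa/2\Delta$, which is the constant found in [3]. For $\Delta=\delta=\frac12$ they integrate to the formula behind Sommerfeld's potential,
$$T=\frac2\pi\,\Lambda^{-1/2}\arcsin\frac{\cos(\theta/2)}{\cosh(a/2)} .\tag{14}$$

Now let $\Delta\notin\mathbb Z$ and $\nu=p/q$. The $p$ images $f_k=\Lambda(\theta-2\pi k/p)^{-\Delta}$ have different singular points, so they are linearly independent for every $a$. Their logarithmic derivatives lie in $\mathbb C(X,u)$. They therefore form a basis of solutions of a monic operator $M$ in $\partial_\theta$, of order $p$, with coefficients in that field.

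By (7),
$$G_j=\frac1q\sum_ke^{2\pi iks_j/p}\,f_k\,U\Big(\theta-\frac{2\pi k}p;\delta_j\Big),\tag{15}$$
with $U=1$ if $\delta_j=0$. Only terms in which $U$ is differentiated survive in $MG_j$. So $MG_j=0$ if $\delta_j=0$, and otherwise (11) gives
$$MG_j=e^{i\delta_j\theta}\big(R_j\,\varphi_{\delta_j}+\tilde R_j\,\varphi_{1-\delta_j}\big),\qquad R_j,\tilde R_j\in\mathbb C(X,u).\tag{16}$$
This does not vanish identically. If it did, $G_j$ would be a combination of the $f_k$ and so $2\pi$-periodic. But $G_j\ne0$, because $c(s)>0$, and its multiplier is $e^{2\pi i\delta_j}\neq1$.

Let $q'$ be the number of nonzero $\delta_j$. At fixed $a$, the $q'$ functions (16) are annihilated by one operator of order $q'$ over $\mathbb C(u)$. Thus $G$ satisfies an equation of order $p+q'$.

Conversely, take any homogeneous linear equation over $\mathbb C(u)$ satisfied by $G$. It is invariant under $\theta\to\theta+2\pi$, so every $G_j$ solves it. By (5), every $f_k$ solves it too, because $k\beta$ runs through all multiples of $2\pi/p$ modulo $2\pi$. The $f_k$ and the $G_j$ with $\delta_j\ne0$ are linearly independent, as their multipliers show. The least order is therefore exactly $p+q'$, which completes (A).

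## 5. Irrational angles

Let $\nu$ be irrational, and suppose that $m\neq0$ or $\Delta\notin\mathbb Z$. Then $f$ is not a trigonometric polynomial. Indeed $f$ is even, so it would have to be a polynomial in $\Lambda$. By (6) it is unbounded at $\Lambda=0$ if $\Delta\notin\mathbb Z$. If $\Delta\in\mathbb Z$ and $m\ne0$, it is a transcendental entire function of $\Lambda$.

Assume that, for some fixed values of the other coordinates,
$$Q\big(\theta;G,\partial_\theta G,\dots,\partial_\theta^nG\big)=0,\tag{17}$$
where $Q$ is a nonzero polynomial whose coefficients are meromorphic on $\mathbb C$. Its total degree $D$ is at least 1.

The points $k\beta$ are distinct modulo $2\pi$. Continuing (17) along the loops $\ell_{k\beta}$ in succession, and using (5), shows that
$$G+\sum_{k\in A}e^{2\pi ik\delta}f(\theta-k\beta)$$
satisfies (17) for every finite set $A\subset\mathbb Z$.

Choose a real $\theta_0$ at which all the coefficients are finite and the homogeneous part of degree $D$ is not zero. Let $\widetilde Q$ be the symmetric $D$-linear form associated with that part, and put
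$$v(t)=\big(f(t),\partial_tf(t),\dots,\partial_t^nf(t)\big)\in\mathbb C^{n+1}.$$
Take distinct integers $k_1,\dots,k_D$. Sum the equations at $\theta_0$ over all subsets $A$ of these, with sign $(-1)^{|A|}$. This is a $D$-fold finite difference of a polynomial of degree $D$, so only the top part survives:
$$\widetilde Q\big(v(\theta_0-k_1\beta),\dots,v(\theta_0-k_D\beta)\big)=0 .$$

These tuples of angles are dense in the $D$-torus, and $v$ is continuous and $2\pi$-periodic. Hence $\widetilde Q\big(v(t_1),\dots,v(t_D)\big)=0$ for all real $t_i$.

The vectors $v(t)$ span $\mathbb C^{n+1}$. Otherwise $f$ would obey a linear equation with constant coefficients and, being periodic, would be a trigonometric polynomial. So $\widetilde Q=0$, a contradiction. Together with the end of section 3, this proves (B).

Differential algebraicity is preserved by algebraic operations, composition, inversion and indefinite integration. The result therefore excludes every finite expression built from elementary, Bessel, Gauss, Appell, Lauricella, elliptic or Painlevé functions with parameters independent of $\theta$.

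It also covers singular boundary conditions which alter finitely many modes. These change $G$ by an entire function of $\theta$, which can be absorbed into the coefficients of $Q$.

## 6. Algebraic and elementary cases

From now on $m=0$. Equation (2) gives the dimension-raising rule $G_{\Delta+1}=-\Delta^{-1}\partial_XG_\Delta$.

**Integer $\Delta$.** Summing (8) at $\Delta=1$ yields the familiar expression
$$G=\frac{\nu}{\sinh a}\left[\frac{x^{\nu\delta}}{1-x^\nu}+\frac{\bar x^{\,\nu(1-\delta)}}{1-\bar x^{\,\nu}}\right].$$
So $G$ is elementary for every integer $\Delta$, and algebraic if $\nu$ and $\delta$ are rational.

By (4), $G$ has poles at all the points $k\beta-ia$. A holonomic function has finitely many singular points modulo $2\pi$, which forces $\nu=p/q$. Then $G(\theta+2\pi q)=e^{2\pi ip\delta}G(\theta)$, so an algebraic $G$ must have rational $\delta$ as well. This gives the first column of the table.

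**Non-integer $\Delta$: algebraic cases.** If $S\subset\mathbb Z$, then (7) is a finite image sum. It is elementary, and by (4) it is algebraic exactly when $\Delta$ is rational.

If $S\not\subset\mathbb Z$, then $\epsilon(2\pi)\ne1=\epsilon(0)$. For $t=0$ and $t=2\pi$, the loop $\ell_t$ acts on the functions $G+z\Lambda^{-\Delta}$ by
$$z\longmapsto-\epsilon(t)+\lambda\big(z+\epsilon(t)\big).$$
One of these maps composed with the inverse of the other is a translation by $\pm(\lambda-1)(1-\epsilon(2\pi))\neq0$. So $G$ has infinitely many branches over the $\theta$-plane. It is not algebraic in $u$ for any $a$.

**Non-integer $\Delta$: elementary cases.** If $\Delta\in\frac12+\mathbb Z$ and $2S\subset\mathbb Z$, every $\delta_j$ is $0$ or $\frac12$. Then $G$ is elementary by (7), (14) and the dimension-raising rule.

For the converse, fix $a$ and suppose that $G$ is elementary in $\theta$. By (B), $\nu$ is rational. Each $G_j$ is elementary, being a combination of translates of $G$.

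Differentiate (15) up to $p-1$ times. The derivatives of $U$ are elementary in $\theta$ by (11), and the Wronskian of the $f_k$ is not zero. The resulting linear system can thus be solved to show that $U(\theta;\delta_j)$ is elementary. It remains to prove the following statement.

*Let $\Delta\notin\mathbb Z$ and $0<\delta<1$. Unless $\delta=\frac12$ and $\Delta\in\frac12+\mathbb Z$, the function $U(\theta;\delta)$ is elementary in $\theta$ for at most countably many $a$. If $2\Delta\in\mathbb Z$, there are no such $a$.*

By (11), $dU=R(u)\,h\,du$, with $h=\Lambda^\Delta e^{i\delta\theta}$ and $R$ rational. If $U$ is elementary, Liouville's theorem [14] gives
$$dU=dv_0+\sum_ic_i\,\frac{dv_i}{v_i},\qquad v_i\in\mathbb C(u,h),\tag{18}$$
where the constants $c_i$ may be taken linearly independent over $\mathbb Q$.

Suppose first that $h$ is transcendental over $\mathbb C(u)$. Expand (18) as a formal Laurent series in $h$. Differentiation preserves each power of $h$, and the part of $dv_i/v_i$ of positive degree is the differential of a formal logarithm. The terms linear in $h$ therefore give $U=R_1(u)h+\text{const}$, with $R_1$ rational. By (13) the constant must equal both $1$ and $e^{2\pi i\delta}$, which is impossible.

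Suppose next that $h$ is algebraic, so that $dU$ is a differential on a compact Riemann surface. By the independence of the $c_i$, the $v_i$ with $i\ge1$ have zeros and poles only where $dU$ has a nonzero residue. If there are no residues, $U$ is algebraic, and this has been excluded above.

The differential is regular over $\Lambda=0$, since $\Delta>0$. Near $u=0$ it is $u^{\delta-\Delta}\,du/u$ times a power series in $u$. Near $u=\infty$ it is $u^{\delta+\Delta-1}\,du/u$ times a power series in $1/u$. A residue therefore requires $\delta-\Delta\in\mathbb Z$ or $\delta+\Delta\in\mathbb Z$. For $2\Delta\in\mathbb Z$, either condition gives the excepted case.

For $2\Delta\notin\mathbb Z$, only one of the two conditions can hold. Using the symmetry $\theta\to-\theta$, $\delta\to1-\delta$, I may assume that $\delta-\Delta\in\mathbb Z$. Then $\delta=n/N$ in lowest terms, with $N\ge3$. The surface is
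$$z^N=(u-\rho)(u-\rho^{-1}),$$
and $h$ is $z^n$ times a rational function of $u$.

Let $\zeta=e^{2\pi i/N}$. The residues sit at the points $P_l=(0,\zeta^l)$ and equal $r\zeta^{nl}$, with $r\ne0$. If $m_{il}$ is the order of $v_i$ at $P_l$, then
$$\sum_ic_i\sum_lm_{il}\,\zeta^{-nl}=Nr\ne0 .$$
So one of the inner sums is nonzero, and so is its Galois conjugate $\mu=\sum_lm_{il}\zeta^l$.

The differential $\eta=z^{1-N}du$ is holomorphic, because $N\ge3$. It is multiplied by $\zeta$ under $z\to\zeta z$, and this automorphism fixes the point $P=(\rho,0)$. Abel's theorem, applied to $v_i$, now says that $\mu\int_P^{P_0}\eta$ is a period of $\eta$.

After the substitution $u=X-\tau\sinh a$ and a rescaling, the surface and $\eta$ no longer depend on $a$. Consequently
$$\int_1^{\coth a}(\tau^2-1)^{1/N-1}\,d\tau$$
belongs to a countable set independent of $a$. This integral is strictly monotonic in $a$, so only countably many $a$ are possible. The statement is proved.

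A function elementary in both variables is elementary in $\theta$ for uncountably many $a$. The second row of the table follows.

## 7. Quadratures and Schwarz's list

Let $\Delta\notin\mathbb Z$, and call $s$ *admissible* if the hypergeometric equation for $\varphi_s$ has Liouvillian solutions. The equation is invariant under $X\to-X$. In the variable $X^2$ it has three singular points, with exponent differences $\frac12$, $\frac12-\Delta$ and $s$.

Kimura's theorem [15] states that an equation with exponent differences $e_1,e_2,e_3$ has Liouvillian solutions exactly in the following cases:

- one of the numbers $e_1\pm e_2\pm e_3$ is an odd integer;
- two of the $e_i$ are half odd integers;
- the triple is in Schwarz's list, up to order, signs and integer shifts of even sum.

The parity restriction is void when $e_1=\frac12$, and five non-dihedral entries of the list contain $\frac12$. (For these cases as Legendre functions, see Maier [16].) Write $\|\cdot\|$ for the distance to the nearest integer. A non-integer $s$ is then admissible exactly when it meets the condition
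$$\begin{gathered}2s\in\mathbb Z,\qquad\text{or}\qquad \Delta+s\in\mathbb Z,\qquad\text{or}\qquad\Delta-s\in\mathbb Z,\qquad\text{or}\\ \big\{\|\Delta-\tfrac12\|,\|s\|\big\}\ \text{is one of}\ \{\tfrac13,\tfrac13\},\ \{\tfrac13,\tfrac14\},\ \{\tfrac13,\tfrac15\},\ \{\tfrac13,\tfrac25\},\ \{\tfrac15,\tfrac25\}.\end{gathered}\tag{19}$$

I claim that $G$ is Liouvillian if and only if $\nu$ is rational and (19) holds for every $s\in S$.

Condition (19) is unchanged by $s\to1-s$ and by integer shifts of $s$ or $\Delta$. If it holds throughout $S$, then (11) and (12) exhibit each nonconstant $U(\theta;\delta_j)$ as a primitive of a closed one-form with Liouvillian coefficients. By (15), $G$ is Liouvillian.

Conversely, let $G$ be Liouvillian. Then $\nu$ is rational by (B), and each $MG_j$ is Liouvillian. Take $s=\delta_j\neq0$ and fix $\theta$ at a generic value in (16). This produces a nonzero Liouvillian function of $X$,
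$$Y=A\,\varphi_s+\tilde A\,\varphi_{1-s},\qquad A,\tilde A\in\mathbb C(X).$$
If the equation for $\varphi_s$ is reducible, $s$ is admissible already. If it is irreducible, then $s\neq\Delta$, and the contiguous relation
$$(X^2-1)\,\varphi_s'=(\Delta-s)\,(\varphi_{1-s}-X\varphi_s)$$
places $Y$ in the $\mathbb C(X)$-span of $\varphi_s$ and $\varphi_s'$. By irreducibility, $Y$ and $Y'$ span the same space. So $\varphi_s$ is Liouvillian and $s$ is admissible, which proves the claim.

For $\Delta\in\frac12+\mathbb Z$, condition (19) reduces to $2s\in\mathbb Z$. This completes (C). At other $\Delta$ the polyhedral cases do occur. For example, at $\Delta=\frac76$ and $\delta=0$, the function $G$ is Liouvillian exactly when $\nu=p/q$ with $q\le6$.

## 8. Comments and conclusion

The results carry over to a wedge of opening $\gamma$. Its Dirichlet and Neumann Green functions are
$$W=G(\theta_1-\theta_2)\mp G(\theta_1+\theta_2),\qquad \beta=2\gamma,\quad\delta=0 .$$

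For a fixed source with $0<\theta_2<\gamma$, the loops $\ell_{\theta_2+k\beta}$ in $\theta_1$ do not affect the second term. This follows from (4), since $2\theta_2\notin\beta\mathbb Z$. Section 5 then applies unchanged. In particular, the field of a point or line source diffracted by a wedge is differentially algebraic in $\theta_1$ if and only if $\gamma/\pi$ is rational.

Holding $\theta_1+\theta_2$ fixed instead recovers $G$ from $W$ up to a constant, so section 6 applies too. As a function of the two points, the electrostatic Green function of a three-dimensional wedge is therefore

- algebraic exactly when $\gamma=\pi/n$;
- elementary exactly when $\gamma=2\pi/n$;
- a finite sum of Appell functions at every rational $\gamma/\pi$;
- not differentially algebraic at any irrational $\gamma/\pi$.

Thus images and Sommerfeld's two-sheeted potential exhaust the elementary wedges. The exterior of a right-angled edge, $\gamma=3\pi/2$, is not among them.

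The classification is complete for the massless scalar. With a mass, I have determined only when $G$ is differentially algebraic. The heat kernel and the plane wave solution are entire in $\theta$, so the argument of section 5 says nothing about them.

## References

1. Dowker, J.S., *Quantum field theory on a cone*, J. Phys. **A10** (1977) 115; *Casimir effect around a cone*, Phys. Rev. **D36** (1987) 3095.
2. Dowker, J.S., *On the Green function for an Aharonov–Bohm flux tube*, arXiv:2205.08477.
3. Gimenez-Grau, A. and Liendo, P., *Bootstrapping monodromy defects in the Wess–Zumino model*, arXiv:2108.05107.
4. Barrat, J., Gimenez-Grau, A. and Liendo, P., *A dispersion relation for defect CFT*, arXiv:2205.09765.
5. Dowker, J.S., *Further on the Aharonov–Bohm Green function: the coincidence limit*, arXiv:2206.02706; *On the bulk block expansion for a monodromy defect*, arXiv:2206.06239; *Remarks on the Aharonov–Bohm Green function*, arXiv:2207.03385.
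6. Macdonald, H.M., Proc. Lond. Math. Soc. **26** (1895) 156; *A class of diffraction problems*, ibid. (2) **14** (1915) 410.
7. Rawlins, A.D., *A Green's function for diffraction by a rational wedge*, Math. Proc. Camb. Phil. Soc. **105** (1989) 185.
8. Guimarães, M.E.X. and Linet, B., *Scalar Green's functions in an Euclidean space with a conical-type line singularity*, Comm. Math. Phys. **165** (1994) 297.
9. Sommerfeld, A., *Über verzweigte Potentiale im Raum*, Proc. Lond. Math. Soc. **28** (1897) 395.
10. Khovanskii, A., *Topological Galois Theory* (Springer, 2014).
11. Casini, H. and Huerta, M., *Entanglement entropy in free quantum field theory*, J. Phys. **A42** (2009) 504007.
12. Bousquet-Mélou, M., Elvey Price, A., Franceschi, S., Hardouin, C. and Raschel, K., *On the stationary distribution of reflected Brownian motion in a wedge: differential properties*, arXiv:2101.01562.
13. Gradshteyn, I.S. and Ryzhik, I.M., *Table of Integrals, Series, and Products* (Academic Press).
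14. Rosenlicht, M., *Integration in finite terms*, Amer. Math. Monthly **79** (1972) 963.
15. Kimura, T., *On Riemann's equations which are solvable by quadratures*, Funkcial. Ekvac. **12** (1969) 269.
16. Maier, R.S., *Associated Legendre functions and spherical harmonics of fractional degree and order*, arXiv:1702.08555.
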